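\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{pifont}
\usepackage{arydshln}
\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\chk}{chk}

\title{Symmetric Private Information Retrieval\\ Beyond the Conjectured Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

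\begin{document}
\maketitle

\begin{abstract}
Symmetric private information retrieval lets a user download one of $M$ files without revealing which one and without learning anything about the others. When the files and the randomness of the servers are stored with an $[N,K]$ MDS code and any $T$ servers may collude, the capacity was conjectured by Wang and Skoglund and by Tajeddine et al.\ to be $1-(K+T-1)/N$. We show that this is false for all $K,T\geq 2$, all $N\geq K+T$, and every finite $M\geq2$. Our schemes use masks that look alike to any $T$ servers, although their punctured products with the storage code differ in dimension. We also determine the capacity of linear schemes for $T=2$ and any number of files. For $N=4$ and $K=T=M=2$ it is $1/3$ instead of $1/4$.
\end{abstract}

\section{Introduction}

A user who reads a file from a distributed storage system usually tells the servers which file she is interested in. \emph{Private information retrieval} (PIR) \cite{chor} hides this index, at the price of a larger download. In \emph{symmetric} PIR (SPIR) \cite{gertner} the database is protected as well, in that the user must learn nothing about the remaining files. To this end, the servers mask their answers with randomness unknown to the user. The largest possible ratio of file size to download size is called the \emph{capacity}. For $N$ non-colluding servers that each hold all files, it is $1-1/N$, regardless of the number of files \cite{sunSPIR}.

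Storage systems often use an $[N,K]$ maximum distance separable (MDS) code instead of replication, and up to $T$ of their servers may collude. Wang and Skoglund \cite{wangLinear,wangJournal} showed that the rate $1-(K+T-1)/N$ is achievable in this setting and that it is optimal if $K=1$ or $T=1$. They also proved it optimal among linear schemes whose masks do not depend on the queries, and conjectured that it is the capacity in general. Tajeddine et al.\ \cite[Conjecture~2]{tajeddine} extended the conjecture to adversarial and unresponsive servers, and the linear converse was extended accordingly in \cite{holzbaurPIR}. The question concerns \emph{matched} randomness, which is coded in the same way as the files, since replicated randomness gives a higher rate already for $T=1$ \cite{mismatched}. For PIR without symmetry, the capacity formula proposed in \cite{fghk} was refuted by a two-file scheme in \cite{sunConj}, and further schemes of that kind appear in \cite{disguise}. These schemes are not symmetric. To the best of our knowledge, no SPIR scheme with matched randomness was known to exceed the conjectured rate (see Table~\ref{tab:results}).

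This work has two main results. First, we disprove the SPIR conjecture for \emph{all} $K,T\geq2$, $N\geq K+T$, and any finite number $M\geq 2$ of files. The schemes are linear, have zero error and perfect privacy, and work for Reed--Solomon (RS) storage over any field of size at least $N$. Second, we prove a matching converse for $T=2$, which gives the capacity of linear schemes for all $N$, $K$, and $M$. We do not determine the capacity for $T\geq3$ or for non-linear schemes, and our gain over the conjectured rate tends to zero as $M$ grows.

Our construction resembles an example of Holzbaur, Puchinger, Yaakobi, and Wachter-Zeh \cite{source}. They found an erasure pattern of a product code that passes all dimension counts on subgrids and still supports a non-zero codeword. This codeword is the difference of two products of row and column codewords that cancel where they overlap. Thus local counts do not determine the dimension of a punctured product code. In SPIR, the masks form a punctured product code and colluding servers see only local information. We use a cancellation of the same kind to build two masks that no $T$ servers can distinguish, of which one covers more dimensions than the other. We combine this with several known ideas. Hiding different query structures behind equal intersection dimensions is due to \cite{sunConj}. We also use the retrieval step of the star product scheme \cite{fghk}, queries shared by $K$ servers as in \cite{zhangGe}, and geometric weights on sets of files as in \cite{sunPIR}.

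\begin{table*}
\centering
\caption{Capacity of SPIR with matched randomness and $M\geq 2$ files, where $r=N-K-T+1$. The results above the dashed line are known. The number $\gamma>0$ is defined in \eqref{eq:gamma} and $p=\binom{K+T-1}{T}/\binom{N}{T}$.}
\label{tab:results}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|ccc}
Parameters & Schemes & Capacity & Fits conj. & Reference\\ \hline
$K=1$ or $T=1$ & all & $r/N$ & \cmark & \cite{wangJournal}\\
$N\geq K+T$ & linear, query-independent masks & $r/N$ & \cmark & \cite{wangLinear,wangJournal,holzbaurPIR}\\ \hdashline
$T=2$, $2\leq K<N$ & linear & $(r+\gamma)/N$ & \xmark & Thm.~\ref{thm:two}, \ref{thm:capacity}\\
$K,T\geq 2$, $N\geq K+T$ & linear, hence also all & $\geq r/N+\big(2KN\sum_{j=0}^{M-1}p^{-j}\big)^{-1}$ & \xmark & Thm.~\ref{thm:general}
\end{tabular}
\end{table*}

\section{Preliminaries}

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$. Throughout, $M\geq2$ and
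\begin{align*}
r=N-K-T+1\geq 0 \ .
\end{align*}
A \emph{$T$-set} is a subset of $[N]$ of size $T$. We fix distinct elements $\alpha_1,\dots,\alpha_N$ of a finite field $\F$. The space of polynomials of degree less than $t\leq N$ is denoted by $\cP_t$. We identify it with the $[N,t]$ RS code by evaluating at the $\alpha_n$.

A \emph{code} is a subspace $\cD\subseteq\F^{d\times N}$, where column $n$ of an array belongs to server $n$. We write $\cD|_S$ for the restriction to the columns in $S$ and $\cP_t^d$ for the code of arrays with all rows in $\cP_t$. Direct sums of codes are taken on disjoint sets of rows. For a $T$-set $S$, the elements of
\begin{align*}
\chk_S(\cD)=(\cD|_S)^\perp\subseteq \F^{d\times S}
\end{align*}
are called the \emph{checks} of $\cD$ on $S$.

For $\bX\in\F^{d\times N}$ and $w\in\cP_K$, the array $\bX\star w$ is obtained by multiplying column $n$ of $\bX$ by $w(\alpha_n)$. Define
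\begin{align*}
\cD^\star=\operatorname{span}\{\bX\star w \mid \bX\in\cD,\ w\in\cP_K\} \ .
\end{align*}
This is the product code $\cD\otimes\cP_K$, punctured to the positions in which both factors refer to the same server. Multiplying each column by its own invertible matrix commutes with $\star$.

\subsection{Symmetric PIR from Coded Storage}

Each of the files $W_1,\dots,W_M$ consists of $s$ \emph{stripes}, which are codewords of a linear $[N,K]$ MDS code. The file size is therefore $L=Ks$ symbols. The matched randomness $W_0$ consists of finitely many further stripes of the same code. All stripes are independent and uniformly distributed. Server $n$ stores the vector $Y_{n,k}$ of the $n$-th symbols of the stripes of $W_k$, for $0\leq k\leq M$. In particular, any $K$ servers hold independent randomness.

\begin{definition}[SPIR scheme, cf.\ \cite{wangJournal,holzbaurPIR}]
To retrieve $W_\theta$, the user draws queries $Q=(Q_1,\dots,Q_N)$ independently of the stored data. Server $n$ returns a function $A_n$ of $Q_n$ and its stored symbols. With $A=(A_1,\dots,A_N)$ we require for each $\theta\in[M]$:
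\begin{itemize}
\item \emph{Correctness:} $W_\theta$ is determined by $(Q,A)$.
\item \emph{User privacy:} for every $T$-set $S$, the distribution of $(Q_n)_{n\in S}$ does not depend on $\theta$.
\item \emph{Server privacy:} $(Q,A)$ is independent of $(W_k)_{k\in[M]\setminus\{\theta\}}$.
\end{itemize}
The \emph{rate} is $L$ divided by the expected number of downloaded symbols. The \emph{capacity} is the supremum of the rates.
\end{definition}

As in the cited works, server privacy refers to a user who follows the protocol.

\begin{definition}[Linear scheme]\label{def:linear}
A scheme is \emph{linear} if $Q_n$ is a tuple of matrices $(\bQ_{n,0},\dots,\bQ_{n,M})$ and
\begin{align*}
A_n=\bQ_{n,0}Y_{n,0}+\sum_{k=1}^M\bQ_{n,k}Y_{n,k} \ .
\end{align*}
The first term is the \emph{mask}. It is \emph{query-independent} if the matrices $\bQ_{n,0}$ are fixed in advance.
\end{definition}

\begin{proposition}[\cite{wangLinear,wangJournal}]\label{prop:known}
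Let $N\geq K+T$. The rate $r/N$ is achievable. It is the capacity if $K=1$ or $T=1$, and it is optimal among linear schemes with query-independent masks.
\end{proposition}

\begin{conjecture}[{\cite{wangLinear}, \cite[Conjecture~2]{tajeddine}}]\label{con:capacity}
For $N\geq K+T$ the capacity of SPIR is $r/N=1-(K+T-1)/N$.
\end{conjecture}

The version in \cite{wangLinear} also asserts that the capacity is zero if the servers hold fewer than $(K+T-1)L/r$ random symbols. Both statements are refuted in Section~\ref{sec:negative}.

\begin{remark}
In the linear schemes of \cite{wangLinear,holzbaurPIR} the mask is a function of the randomness of the servers alone. Our masks depend on the query, so those converses do not apply to them.
\end{remark}

\section{Schemes with Query-Dependent Masks}\label{sec:framework}

In this section and the next one, the storage code is $\cP_K$. We reduce the design of a scheme to finding two pairs of codes with prescribed dimensions.

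\subsection{Construction}

\begin{definition}[Mask code]
A code $\cD\subseteq\cP_T^d$ is a \emph{mask code} if its restriction to any $T-1$ columns is the full space.
\end{definition}

Restriction to a $T$-set is injective on $\cP_T^d$. Hence a mask code has $c=Td-\dim\cD$ independent checks on every $T$-set. By definition, no non-zero check has a zero column.

\begin{lemma}\label{lem:scheme}
Let $d,s\geq1$. Suppose that for each $\theta\in[M]$ we are given a mask code $\cD$ and codes $\cE_1,\dots,\cE_M$ with $\cD\subseteq\cE_k\subseteq\F^{d\times N}$ such that:
\begin{enumerate}
\item $\dim(\cE_\theta/\cD)=s$ and $\dim(\cE_\theta^\star/\cD^\star)=Ks$.\label{it:decode}
\item $\cE_k\subseteq\cP_T^d$ and $\cE_k^\star=\cD^\star$ for all $k\neq\theta$.\label{it:mask}
\item For every $T$-set $S$, the space $\chk_S(\cD)$ has a basis such that each $\chk_S(\cE_k)$ is spanned by a part of it. If a basis vector $\varphi$ is given the \emph{label} $\{k\mid\varphi\in\chk_S(\cE_k)\}$, then the number of basis vectors with any given label does not depend on $\theta$.\label{it:labels}
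\end{enumerate}
Then there is a linear SPIR scheme of rate $Ks/(Nd)$ that uses $\dim\cD$ stripes of randomness.
\end{lemma}
\begin{IEEEproof}
By \ref{it:labels}), $\dim\cD$ does not depend on $\theta$. For $k\neq\theta$ we have $\dim(\cE_k/\cD)=\dim(\cE_k|_S/\cD|_S)$, which is the number of basis vectors whose label omits $k$. This number is unchanged when $k$ is the desired index, in which case it is at most $s$. Thus $\dim(\cE_k/\cD)\leq s$ for all $k$.

The user draws the following objects uniformly and independently:
\begin{itemize}
\item an ordered basis $(\bX_{0,j})_j$ of $\cD$,
\item for each $k\in[M]$, a tuple $(\bX_{k,j})_{j\in[s]}$ in $\cE_k$ that spans $\cE_k$ modulo $\cD$,
\item for each $n\in[N]$, an invertible $d\times d$ matrix $\bH_n$.
\end{itemize}
Column $j$ of $\bQ_{n,k}$ is $\bH_n$ times column $n$ of $\bX_{k,j}$. Let $w_{k,j}$ be stripe $j$ of $W_k$. After inverting the $\bH_n$, the $Nd$ downloaded symbols form the array
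\begin{align}
\sum_{k=0}^M\sum_j\bX_{k,j}\star w_{k,j} \ . \label{eq:answer}
\end{align}

\emph{Server privacy:} Fix the choices of the user. The term $k=0$ of \eqref{eq:answer} is uniform on $\cD^\star$. By \ref{it:mask}), the terms with $k\notin\{0,\theta\}$ lie in $\cD^\star$. So the conditional distribution of \eqref{eq:answer} given the files depends only on $W_\theta$.

\emph{Correctness:} Modulo $\cD^\star$, the array \eqref{eq:answer} is a linear function of $W_\theta$ with image $\cE_\theta^\star/\cD^\star$. This function is bijective by \ref{it:decode}).

\emph{User privacy:} Fix a $T$-set $S$. The restriction of $(\bX_{0,j})_j$ to $S$ is a uniform ordered basis of $\cD|_S$. Consider the group generated by the invertible linear transformations of $s$-tuples and the translations by $\cD^s$. It acts transitively on the tuples that span $\cE_k$ modulo $\cD$, and also on the tuples that span $\cE_k|_S$ modulo $\cD|_S$. Restriction to $S$ commutes with these actions. Hence the restriction of $(\bX_{k,j})_j$ is uniform on the latter set. Because of the matrices $\bH_n$, the distribution of $(Q_n)_{n\in S}$ then depends only on the tuple
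\begin{align}
(\cD|_S,\cE_1|_S,\dots,\cE_M|_S) \label{eq:view}
\end{align}
up to a change of basis in each column.

Now take two desired indices and let $(\varphi_i)$ and $(\varphi_i')$ be the bases from \ref{it:labels}), ordered such that $\varphi_i$ and $\varphi'_i$ have the same label. No non-zero check has a zero column, so for each $n\in S$ the $n$-th columns of the $\varphi_i$ are linearly independent, and so are those of the $\varphi_i'$. Some invertible matrix therefore maps the former to the latter. The inverse transposes of these matrices map one tuple \eqref{eq:view} to the other.
\end{IEEEproof}

\subsection{Balancing the Checks}

To gain rate, some rows must carry a smaller mask than usual. In these rows all undesired files satisfy additional checks, which would single out the desired file. We compensate with other rows, in which the mask has checks but still covers everything.

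\begin{definition}[Component]\label{def:component}
A \emph{component} is a pair $\cD\subseteq\cE\subseteq\F^{d\times N}$, where $\cD$ is a mask code with $c\geq1$ independent checks on each $T$-set and $\dim(\cE^\star/\cD^\star)=Ks$ for $s=\dim(\cE/\cD)$. It is
\begin{itemize}
\item \emph{opaque} if $\cD^\star=\cP_{K+T-1}^d$ and $Ks=rd$,
\item \emph{transparent} if $Ks=rd+c$,
\item \emph{$p$-balanced} if $\dim\chk_S(\cE)=pc$ for every $T$-set $S$.
\end{itemize}
\end{definition}

A direct sum of opaque components is opaque, and likewise for transparent components.

\begin{theorem}\label{thm:compose}
Suppose there are an opaque $p$-balanced component with parameters $d,c$ and $p>0$, and a transparent $p'$-balanced component with parameters $d',c'$ and $p'<1$. Then there is a linear SPIR scheme of rate $(r+\beta)/N$, where
\begin{align}
\frac1\beta=\frac{d'}{c'}+\frac dc\,(1-p')\sum_{j=1}^{M-1}p^{-j} \ . \label{eq:beta}
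\end{align}
\end{theorem}
\begin{IEEEproof}
Fix $\theta$. For each proper subset $I$ of $[M]\setminus\{\theta\}$ take $x_I$ copies of the opaque component, and take $y$ copies of the transparent one, where
\begin{align*}
x_I=\frac{\nu\,p^{|I|}(1-p)^{M-2-|I|}}{c}\ ,\qquad y=\frac{\nu\,p^{M-1}}{(1-p')c'} \ .
\end{align*}
Here $0^0=1$, and $\nu>0$ is chosen such that all these numbers are integers. Let $\cD\subseteq\cE_\theta$ be the direct sum of all copies. For $k\neq\theta$, obtain $\cE_k$ from $\cD$ by replacing the mask code by $\cP_T^d$ in every opaque copy with $k\notin I$. Condition \ref{it:decode}) of Lemma~\ref{lem:scheme} holds by Definition~\ref{def:component}. Condition \ref{it:mask}) holds because the modified copies are opaque.

For condition \ref{it:labels}), fix a $T$-set. In each copy, extend a basis of the checks of the larger code to a basis of the checks of the mask code. In an opaque copy belonging to $I$, a fraction $p$ of these vectors has label $I\cup\{\theta\}$ and the others have label $I$. In a transparent copy, a fraction $p'$ has label $[M]$ and the others have label $[M]\setminus\{\theta\}$. Consequently, the label $[M]$ occurs $yp'c'$ times and every other label $\Lambda$ occurs
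\begin{align*}
\nu\,p^{|\Lambda|}(1-p)^{M-1-|\Lambda|}
\end{align*}
times, whether or not it contains $\theta$. So Lemma~\ref{lem:scheme} applies.

The total number of rows is $\Delta=d\sum_Ix_I+d'y$ and the file size is $r\Delta+c'y$. By the binomial theorem, $c\sum_Ix_I=\nu(1+p+\dots+p^{M-2})$. This is a polynomial identity in $p$ and so also holds for $p=1$. Hence $\Delta/(c'y)$ equals the right-hand side of \eqref{eq:beta}.
\end{IEEEproof}

\section{Negative Results on the Conjectured Capacity}\label{sec:negative}

By Theorem~\ref{thm:compose}, any suitable pair of components disproves Conjecture~\ref{con:capacity}. We first give components for $T=2$, which turn out to be optimal in Section~\ref{sec:capacity}. We then treat all $T\geq2$.

\subsection{Disproving the Conjecture for Two Colluding Servers}

Let $T=2$ and $2\leq K<N$. Given a cyclic order of the servers, we call a set of $K$ consecutive servers an \emph{arc}. There are $N$ arcs and each server lies in $K$ of them. Consider the following codes in $\F^{K\times N}$:
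\begin{align*}
\cD_0&=\cP_1^K \ ,\\
\cD_1&=\{(v_i-xv_{i-1})_{i\in[K]}\mid v_0,\dots,v_K\in\F\} \ .
\end{align*}
Each column of either code takes all values in $\F^K$, so both are mask codes. Their dimensions are $K$ and $K+1$, so they have $c=K$ and $c=K-1$, respectively.

\begin{lemma}\label{lem:arcs}
Fix a cyclic order and $\cD\in\{\cD_0,\cD_1\}$. There is a component $\cD\subseteq\cE$ such that $\dim\chk_S(\cE)$ is the number of arcs containing $S$, for every pair $S$. It is transparent for $\cD_0$ and opaque for $\cD_1$. Moreover, $\cE^\star=\F^{K\times N}$ and $\dim\cD^\star=K\dim\cD$.
\end{lemma}
\begin{IEEEproof}
We first assign to each arc $B$ a linear form $\ell_B$ on $\cD$ with the following property: for each $n$, some invertible matrix maps column $n$ of every $\bX\in\cD$ to $(\ell_B(\bX))_{B\ni n}$.

All columns of an array in $\cD_0$ are equal to one vector $(v_i)_{i\in[K]}$. Assign distinct field elements $\xi_B$ to the arcs and let $\ell_B=\sum_iv_i\xi_B^{i-1}$. The required matrices are Vandermonde matrices.

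For $\cD_1$, regard $v$ as the linear form $z^i\mapsto v_i$ on the polynomials in $z$ of degree at most $K$. Column $n$ lists the values of $v$ on the basis $((z-\alpha_n)z^{i-1})_{i\in[K]}$ of the polynomials that vanish at $\alpha_n$. Let $\ell_B=v(\pi_B)$ with $\pi_B=\prod_{m\in B}(z-\alpha_m)$. It suffices to show that the $\pi_B$ with $B\ni n$ are linearly independent. Number the servers along the cycle modulo $N$ such that $n=0$. The arcs containing $n$ are $B_j=\{j-K+1,\dots,j\}$ for $0\leq j<K$. For $0\leq i<K$ we have $\pi_{B_j}(\alpha_{i+1})=0$ if $j>i$, and $\pi_{B_i}(\alpha_{i+1})\neq0$ since $K<N$. This triangular pattern proves independence.

After these changes of basis, the entries of an array are indexed by the pairs $(B,n)$ with $n\in B$. Let $\cE$ be the code of all arrays whose entry at $(B,n)$ depends only on $B$. Then $\cD\subseteq\cE$ and $\dim\cE=N$. On a pair $S$, the code $\cE$ has one independent check for each arc containing $S$.

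A polynomial in $\cP_K$ can take arbitrary values on an arc, so $\cE^\star=\F^{K\times N}$. The map $\cE\otimes\cP_K\to\cE^\star$ is thus a surjection between spaces of dimension $KN$, and hence bijective. It follows that $\dim\cD^\star=K\dim\cD$ and that the pair is a component with $s=N-\dim\cD$. For $\cD_0$ this gives $Ks=rK+K$. For $\cD_1$ it gives $Ks=rK$, and the inclusion $\cD_1^\star\subseteq\cP_{K+1}^K$ is an equality by dimension.
\end{IEEEproof}

\begin{theorem}\label{thm:two}
Let $T=2$ and $2\leq K<N$. There is a linear SPIR scheme of rate $R=(N-K-1+\gamma)/N$, where
\begin{align}
\frac1\gamma=1+\frac{N-K}{K-1}\sum_{j=0}^{M-2}\left(\frac{N-1}{K}\right)^{j} \ . \label{eq:gamma}
\end{align}
It uses $(1/R-1)L$ random symbols.
\end{theorem}
\begin{IEEEproof}
For each of $\cD_0$ and $\cD_1$, take the direct sum of the components of Lemma~\ref{lem:arcs} over all cyclic orders. By symmetry, any given pair of servers lies in
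\begin{align*}
N\binom K2\Big/\binom N2=\frac{K(K-1)}{N-1}
\end{align*}
arcs on average. We obtain an opaque component with $d/c=K/(K-1)$ and $p=K/(N-1)$, and a transparent component with $d'/c'=1$ and $p'=(K-1)/(N-1)$. With these values \eqref{eq:beta} becomes \eqref{eq:gamma}. In the resulting scheme $\cE_\theta^\star$ is the full space and $K\dim\cD=\dim\cD^\star$. So the number of random symbols is the download size minus $L$.
\end{IEEEproof}

For $N\geq K+2$ we have $R>r/N$ and hence $1/R-1<(K+1)/r$. The scheme therefore also uses less randomness than conjectured to be necessary. For $N=K+1$, where $r=0$, its rate is $(K-1)/(N(K+M-2))>0$.

\begin{example}
Let $N=4$ and $K=T=M=2$. There are three cycles on four servers, and each pair is an edge of exactly two of them. Use the transparent component of Lemma~\ref{lem:arcs} for the first cycle and the opaque one for the other two. For the undesired file $k$, take $\cE_k=\cD_0\oplus\cP_2^2\oplus\cP_2^2$. An edge of the first cycle sees the labels $\{k,\theta\},\{k\},\{\theta\},\emptyset$. Any other pair sees $\{k\},\{k\},\{\theta\},\{\theta\}$. Both lists are symmetric in $k$ and $\theta$, so Lemma~\ref{lem:scheme} applies with $d=6$ and $s=2+1+1$. The user obtains $8$ symbols from a download of $24$, and the servers use $16$ random symbols. The rate is $1/3$, whereas Conjecture~\ref{con:capacity} predicts $1/4$.
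\end{example}

\subsection{Larger Sets of Colluding Servers}

For general $T$ we need only a single check that disappears in the product with the storage code.

\begin{lemma}\label{lem:cancel}
Let $K,T\geq2$ and let $\cK$ be the code of all $(f_1,f_2)\in\cP_T^2$ such that the coefficient of $x^{T-1}$ in $f_1$ equals $f_2(0)$. Then $\cK$ is a mask code with $c=1$, the first row of its check on any $T$-set has no zero entry, and $\cK^\star=\cP_{K+T-1}^2$.
\end{lemma}
\begin{IEEEproof}
We can choose $f_2$ freely and then prescribe $T-1$ values of $f_1$, so $\cK$ is a mask code. By Lagrange interpolation, the first row of the check on $S$ is proportional to the vector with entries $\prod_{m\in S\setminus\{n\}}(\alpha_n-\alpha_m)^{-1}$.

The code $\cK$ contains $(x^i,0)$ for $0\leq i\leq T-2$, $(0,x^i)$ for $1\leq i\leq T-1$, and $(x^{T-1},1)$. The products of the first two families with $\cP_K$ give all vectors of the monomial basis of $\cP_{K+T-1}^2$ except for two. These two arise by cancellation:
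\begin{align*}
(0,1)&=(x^{T-1},1)\star1-(x^{T-2},0)\star x \ ,\\
(x^{K+T-2},0)&=(x^{T-1},1)\star x^{K-1}-(0,x)\star x^{K-2} \ .
\end{align*}
\end{IEEEproof}

\begin{remark}
On any $T$ columns, the codes $\cK$ and $\cP_{T-1}\oplus\cP_T$ agree up to a change of basis in each column. Nevertheless, their punctured products have dimensions $2(K+T-1)$ and $2(K+T-1)-1$. As in \cite{source}, the additional codeword is a difference of two products that cancel in their overlap. The argument requires both $K\geq2$ and $T\geq2$, in agreement with Proposition~\ref{prop:known}.
\end{remark}

\begin{lemma}\label{lem:general}
Let $K,T\geq2$, $r\geq1$, and $p=\binom{K+T-1}{T}/\binom NT$. There are an opaque $p$-balanced component with $d/c=2K$ and a transparent $p'$-balanced component with $d'/c'\leq2K$ and $p'<1$.
\end{lemma}
\begin{IEEEproof}
In both constructions, $\cD^\star$ is a direct sum of \emph{ordinary} rows $\cP_{K+T-1}$ and \emph{short} rows $\cP_{K+T-2}$. The code $\cE$ is spanned by $\cD$ and $s$ arrays $\bE$ with entries in $\{0,1\}$. These arrays have disjoint supports, and each of them has $K$ ones in distinct columns. Together they have $r$ ones in each ordinary row and $r+1$ ones in each short row.

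Any such pair is a component. Indeed, suppose that $\sum_\bE\bE\star w_\bE\in\cD^\star$ with $w_\bE\in\cP_K$. Each row of this sum has at least as many zeros as the dimension of its RS code, so it vanishes. Then each $w_\bE$ has $K$ roots and is zero. This shows that the arrays $\bE$ are independent modulo $\cD$ and that $\dim(\cE^\star/\cD^\star)=Ks$. Counting ones, $Ks$ equals $rd$ plus the number of short rows. In what follows, column indices are taken modulo $N$.

\emph{Opaque component:} Fix $J\subseteq[N]$ with $|J|=r$. Index $2K$ rows by $(t,i)$ with $t\in\{1,2\}$ and $0\leq i<K$. Let $\cD$ be $\cK$ on the rows $(1,0),(2,0)$ and $\cP_T$ on every other row. All rows are ordinary by Lemma~\ref{lem:cancel}. For $t\in\{1,2\}$ and $j\in J$, let $\bE_{t,j}$ have a one in row $(t,i)$ and column $j+i$ for each $i$. The check of $\cD$ on $S$ involves only the rows $(1,0),(2,0)$. It is a check of $\cE$ if $S\cap J=\emptyset$. If $j\in S\cap J$, it is violated by $\bE_{1,j}$, again by Lemma~\ref{lem:cancel}. A fraction $\binom{N-r}{T}/\binom NT=p$ of the sets $J$ is disjoint from any given $S$. The direct sum over all $J$ is therefore $p$-balanced.

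\emph{Transparent component:} Fix $J\subseteq[N]$ with $|J|=r+1$. Let $\cD$ be $\cP_{T-1}$ on $r$ rows, which are short, and $\cP_T$ on $(K-1)(r+1)$ ordinary rows indexed by $(i,m)\in[K-1]\times J$. Thus $c=r$. For each $j\in J$, match the $r$ elements $m\in J\setminus\{j\}$ with the short rows. Let $\bE_{j,m}$ have a one in column $j$ of the short row matched with $m$, and a one in row $(i,m)$ and column $j+i$ for each $i\in[K-1]$. On a $T$-set $S$, each short row carries one check, which is non-zero in all $T$ columns. So all checks of $\cD$ on $S$ are checks of $\cE$ if $S\cap J=\emptyset$, and $\chk_S(\cE)=0$ otherwise. The direct sum over all $J$ is $p'$-balanced with $p'=\binom{K+T-2}{T}/\binom NT<1$, and $d'/c'=1+(K-1)(r+1)/r\leq2K$.
\end{IEEEproof}

\begin{theorem}\label{thm:general}
Let $K,T\geq2$, $N\geq K+T$, and $p=\binom{K+T-1}{T}/\binom NT$. There is a linear SPIR scheme of rate at least
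\begin{align*}
1-\frac{K+T-1}{N}+\frac{1}{2KN\sum_{j=0}^{M-1}p^{-j}} \ .
\end{align*}
\end{theorem}
\begin{IEEEproof}
Insert the components of Lemma~\ref{lem:general} into Theorem~\ref{thm:compose}.
\end{IEEEproof}

\begin{theorem}
For any $M\geq2$ and $N\geq K+T$, Conjecture~\ref{con:capacity} holds if and only if $K=1$ or $T=1$.
\end{theorem}
\begin{IEEEproof}
Combine Proposition~\ref{prop:known} and Theorem~\ref{thm:general}.
\end{IEEEproof}

\section{The Linear Capacity for Two Colluding Servers}\label{sec:capacity}

We now show that the scheme of Theorem~\ref{thm:two} is optimal among linear schemes. The storage code may be any linear $[N,K]$ MDS code with $K<N$. Let $\bg_1,\dots,\bg_N\in\F^K$ be the columns of a generator matrix, so that any $K$ of them form a basis. For a tuple $\cQ=(\cQ_1,\dots,\cQ_N)$ of subspaces of a finite-dimensional space $V$, define
\begin{align*}
h(\cQ)&=\dim\sum_{j=1}^N\cQ_j\otimes\bg_j \ ,\\
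\Psi_n(\cQ)&=\sum_{j=1}^N(\cQ_n\cap\cQ_j)\otimes\bg_j\ \subseteq\ \cQ_n\otimes\F^K \ .
\end{align*}
Describing linear schemes by such products is standard, see \cite{sunConj,holzbaurPIR}.

\begin{lemma}\label{lem:dimensions}
Let $a_j=\dim\cQ_j$ and $u_{n,j}=\dim(\cQ_n\cap\cQ_j)$. For any $n\in[N]$, any $J\subseteq[N]\setminus\{n\}$ with $|J|=K$, and any $m\in J$,
\begin{align}
h(\cQ)&\geq a_n+\sum_{j\in J}a_j-u_{n,m} \ , \label{eq:short}\\
h(\cQ)&\geq\dim\Psi_n(\cQ)+\sum_{j\in J}(a_j-u_{n,j}) \ , \label{eq:lower}\\
h(\cQ)&\leq\dim\Psi_n(\cQ)+\sum_{j\neq n}(a_j-u_{n,j}) \ . \label{eq:upper}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\Sigma=\sum_j\cQ_j\otimes\bg_j$. Choose a non-zero linear form on $\F^K$ that vanishes on $\bg_j$ for $j\in J\setminus\{m\}$. It does not vanish on $\bg_n$ or $\bg_m$. It induces a map $\Sigma\to V$ whose image contains $\cQ_n+\cQ_m$ and whose kernel contains the direct sum of the $\cQ_j\otimes\bg_j$ with $j\in J\setminus\{m\}$. This gives \eqref{eq:short}.

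The kernel of the map $\Sigma\to(V/\cQ_n)\otimes\F^K$ contains $\Psi_n(\cQ)$. The images of the spaces $\cQ_j\otimes\bg_j$ with $j\in J$ are independent and have dimensions $a_j-u_{n,j}$. This gives \eqref{eq:lower}.

Finally, $\Psi_n(\cQ)$ contains $\cQ_n\otimes\bg_n$ and, for each $j\neq n$, a subspace of $\cQ_j\otimes\bg_j$ of dimension $u_{n,j}$. This gives \eqref{eq:upper}.
\end{IEEEproof}

Given the queries of a linear scheme and $I\subseteq[M]$, let $\cQ_n^I$ be the row space of the matrix formed by placing the $\bQ_{n,k}$ with $k\in I\cup\{0\}$ side by side. Then $h(\cQ^I)$ is the entropy of $A$, in field symbols, given these queries and the files outside of $I$.

\begin{lemma}\label{lem:linear}
Consider a linear SPIR scheme and any queries that occur with positive probability for the index $\theta$. Then $\dim\cQ_n^I=\dim\cQ_n^\emptyset$ for all $n$ and $I$. For $I\subseteq[M]\setminus\{\theta\}$ we have
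\begin{align*}
h(\cQ^I)=h(\cQ^\emptyset)\ ,\qquad h(\cQ^{I\cup\{\theta\}})=h(\cQ^\emptyset)+L \ .
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $O=[M]\setminus\{\theta\}$. Correctness and server privacy give
\begin{align*}
h(\cQ^O)+L=h(\cQ^{[M]})=h(\cQ^{\{\theta\}})\leq h(\cQ^\emptyset)+L \ .
\end{align*}
As $h(\cQ^I)$ is non-decreasing in $I$, the two equalities of the lemma follow. In particular, $A$ is independent of the undesired files given $W_\theta$, and hence so is $A_n$. This means that the column space of $\bQ_{n,k}$ is contained in that of $\bQ_{n,0}$ for all $k\neq\theta$. The distribution of $Q_n$ does not depend on $\theta$ and $M\geq2$, so the inclusion also holds for $k=\theta$.
\end{IEEEproof}

\begin{theorem}\label{thm:capacity}
Let $T=2$ and $2\leq K<N$. For any linear $[N,K]$ MDS storage code, every linear SPIR scheme with matched randomness has rate at most
\begin{align*}
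\frac{N-K-1+\gamma}{N}\ ,
\end{align*}
with $\gamma$ as in \eqref{eq:gamma}. The bound is attained for RS storage.
\end{theorem}
\begin{IEEEproof}
Achievability is Theorem~\ref{thm:two}. For the converse, define the following expectations over the queries and a uniform $\theta$:
\begin{itemize}
\item $a$ is the mean of $\dim\cQ_n^\emptyset$ for a uniform server $n$,
\item $u_i$ is the mean of $\dim(\cQ_n^I\cap\cQ_m^I)$ for a uniform pair $\{n,m\}$ and a uniform set $I\subseteq[M]$ of size $i$,
\item $\bar h$ is the mean of $h(\cQ^\emptyset)$.
\end{itemize}
By user privacy, for fixed $n,m,I$ the means of $\dim\cQ_n^\emptyset$ and $\dim(\cQ_n^I\cap\cQ_m^I)$ are the same for every $\theta$. When computing $u_i$ we may therefore let $\theta$ depend on $I$. Put
\begin{align*}
\varepsilon=L-(N-K-1)a\ ,\qquad \zeta=Na-\bar h-L \ .
\end{align*}
By Lemma~\ref{lem:linear}, $\bar h+L$ is the mean of $h(\cQ^{[M]})$, which is at most $Na$. So $\zeta\geq0$. The expected download is at least $Na$, so it suffices to prove $\varepsilon\leq\gamma a$. We apply Lemma~\ref{lem:dimensions} three times, each time using Lemma~\ref{lem:linear} and averaging over the queries, $\theta$, $n$, $J$, and $m$.

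First, \eqref{eq:short} for $I=[M]\setminus\{\theta\}$ gives $\bar h\geq(K+1)a-u_{M-1}$, that is,
\begin{align}
u_{M-1}\geq\varepsilon+\zeta \ . \label{eq:first}
\end{align}

Second, \eqref{eq:upper} for $I=\{\theta\}$ and the bound $\dim\Psi_n\leq Ka_n$ give $\bar h+L\leq Ka+(N-1)(a-u_1)$, that is,
\begin{align}
(N-1)u_1\leq(K-1)a+\zeta \ . \label{eq:second}
\end{align}

Third, let $\theta\notin I$ and $I'=I\cup\{\theta\}$. Deleting the coordinates of file $\theta$ maps $\cQ_n^{I'}$ onto $\cQ_n^I$, and this map is bijective by Lemma~\ref{lem:linear}. It therefore induces an injection of $\cQ_n^{I'}\otimes\F^K$ that takes $\Psi_n(\cQ^{I'})$ into $\Psi_n(\cQ^I)$. Hence $\dim\Psi_n(\cQ^{I'})\leq\dim\Psi_n(\cQ^I)$. Subtract \eqref{eq:lower} for $I$ from \eqref{eq:upper} for $I'$ and average also over the sets $I\not\ni\theta$ of size $i$. We obtain $L\leq(N-1)(a-u_{i+1})-K(a-u_i)$. With $\lambda=(N-1)/K\geq1$ this reads
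\begin{align}
u_i\geq\lambda u_{i+1}+\varepsilon/K \ ,\qquad 0\leq i<M \ . \label{eq:third}
\end{align}

Combining \eqref{eq:second}, \eqref{eq:third} for $1\leq i\leq M-2$, and \eqref{eq:first} yields
\begin{align*}
(K-1)a+\zeta\geq K\lambda^{M-1}(\varepsilon+\zeta)+\varepsilon\sum_{j=1}^{M-2}\lambda^j \ .
\end{align*}
Since $K\lambda^{M-1}\geq1$ and $\zeta\geq0$, the terms in $\zeta$ can be dropped. Using $N-K=K\lambda-(K-1)$, the coefficient of $\varepsilon$ is
\begin{align*}
K\lambda^{M-1}+\sum_{j=1}^{M-2}\lambda^j=K-1+(N-K)\sum_{j=0}^{M-2}\lambda^j \ ,
\end{align*}
which equals $(K-1)/\gamma$. Thus $\varepsilon\leq\gamma a$.
\end{IEEEproof}

For two files, Theorem~\ref{thm:capacity} gives the linear capacity $\frac{(N-K)(N-2)}{N(N-1)}$. For $N=4$ and $K=T=2$ it gives $1/3$, $7/24$, and $21/76$ for two, three, and four files, respectively.

\end{document}
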